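\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newtheorem{pp}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Me}{M_{\mathrm e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Oinf}{O(\lambda^{-\infty})}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{Nonlinear acoustic imaging with damping: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Y.~Zhang: the Dirichlet-to-Neumann map of a quasilinear acoustic wave equation on a Lorentzian manifold determines its first-order term and its nonlinearity up to gauge. The proof uses Gaussian beams and linear algebra at one point in place of paired Lagrangian distributions. It needs weaker hypotheses and also determines the potential. It shows, with no assumption on the potential, that the gauge function is independent of time.
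\end{abstract}
\maketitle

\section{Introduction}

At the intensities used in medical ultrasound, sound propagates nonlinearly and loses energy to the tissue. Let $\Omega\subset\R^3$ be a compact smooth domain with a known smooth sound speed $c(x')>0$. In a weakly damped medium the pressure $p(t,x')$ satisfies
\begin{equation}\label{eq_damp}
\partial_t^2p-c^2\Delta p+b_0\partial_tp-\sum_{n\ge2}\beta_n\partial_t^2(p^n)=0 .
\end{equation}
One starts from rest, prescribes $p=f$ on $\Sigma=(0,T)\times\partial\Omega$, and records $\partial_\nu p$ on $\Sigma$. This defines the Dirichlet-to-Neumann map (DN map), from which one wants to find $b_0$ and the $\beta_n$.

Without damping, a quadratic nonlinearity is recovered in \cite{AUZ} and a power series in \cite{UZ}. The problem with an unknown damping term, and more generally an unknown one-form, is solved in \cite{Z}. Strong damping is treated in \cite{LZ}, and a damped semilinear equation with time-independent coefficients in \cite{BKV}. Our purpose is to give a simpler proof of the main theorem of \cite{Z}.

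\subsection{Main result}
We begin with the case of a stationary medium.

\begin{thm}\label{thm1}
Consider \eqref{eq_damp} with smooth coefficients $b_0^{(k)}(x')$, $\beta_n^{(k)}(x')$, $k=1,2$. Suppose that every point of $\Omega$ is at distance less than $T/2$ from $\partial\Omega$ in the metric $g_0=c^{-2}(dx')^2$, and that there is no nonempty open set on which $\beta_2^{(1)}=\beta_3^{(1)}=0$. If the DN maps agree for small data, then $b_0^{(1)}=b_0^{(2)}$ and $\beta_n^{(1)}=\beta_n^{(2)}$ for all $n\ge2$.
\end{thm}

For the general case, let $\Omega$ be a compact connected $3$-manifold with smooth boundary and $M=\R\times\Omega$. Let $g$ be a Lorentzian metric of signature $(-,+,+,+)$ for which $\partial_t$ is timelike and the slices $\{t\}\times\Omega$ are spacelike. Thus $M$ is globally hyperbolic with timelike boundary. We write $\ip{\cdot}{\cdot}$ for the bilinear form induced by $g$ on covectors. For a one-form $b$ and a potential $h$ put
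\[
Pp=\square_gp+\ip{b}{dp}+hp,\qquad \square_g=\operatorname{div}_g\nabla .
\]
This is the sign of $\square_g$ for which the gauge formulas of \cite{Z} hold. The other convention amounts to changing the signs of all the unknown coefficients. We study
\begin{equation}\label{eq_problem}
Pp=\sum_{n\ge2}\beta_n(x)\,\partial_t^2(p^n)\ \text{ in }(0,T)\times\Omega,\qquad p|_\Sigma=f,\qquad p=\partial_tp=0\ \text{ at }t=0 .
\end{equation}
All coefficients are real and smooth, and $G(x,p)=\sum\beta_n(x)p^n$ converges for small $p$ to a smooth function. With $\nu$ the outer unit normal, the DN map is
\[
\Lambda f=\big(\partial_\nu p+\tfrac12b(\nu)p\big)\big|_\Sigma .
\]

Let $I^\pm$ and $J^\pm$ denote the chronological and causal future and past. The region that can be probed from $\Sigma$ is
\[
\W=I^+(\Sigma)\cap I^-(\Sigma)\setminus\partial M .
\]
The set $\W\cup\Sigma$ is open in $M$. Let $\Omega_T$ be its projection to $\Omega$, so that $\R\times\Omega_T$ is an open subset of $M$ containing $\W\cup\partial M$.

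\begin{thm}\label{thm}
Consider \eqref{eq_problem} with coefficients $b^{(k)},h^{(k)},\beta_n^{(k)}$, $k=1,2$. Suppose that
\[
\W_0=\{x\in\W:\ \beta_2^{(1)}(x)\ne0\ \text{ or }\ \beta_3^{(1)}(x)\neq0\}
\]
is dense in $\W$, and that $\Lambda^{(1)}f=\Lambda^{(2)}f$ for all real $f\in C_c^\infty(\Sigma)$ of small $C^6$ norm. Then there is a positive $\varrho\in C^\infty(\R\times\Omega_T)$ with $\varrho|_{\partial M}=1$ such that, in $\W$,
\begin{gather}
b^{(2)}=b^{(1)}+2\varrho^{-1}d\varrho,\qquad \beta_n^{(2)}=\varrho^{n-1}\beta_n^{(1)}\quad(n\ge2),\label{eq_main1}\\
\partial_t\varrho=0,\qquad h^{(2)}=h^{(1)}+\varrho^{-1}\ip{b^{(1)}}{d\varrho}+\varrho^{-1}\square_g\varrho .\label{eq_main2}
\end{gather}
\end{thm}

In \cite[Theorem 1.2]{Z} the zero set of $2\beta_2^2+\beta_3$ is assumed to have empty interior, which makes $\W_0$ dense. It is also assumed there that $\partial M$ is null-convex and that at each point of $\W$ some $\beta_n$ is nonzero; we need neither. The conclusion $\partial_t\varrho=0$ is obtained in \cite{Z} by assuming a relation between the potentials, and the recovery of $h$ is left open. Here both parts of \eqref{eq_main2} are unconditional.

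\begin{remark}\label{rm_domain}
The statement in \cite{Z} has $\varrho\in C^\infty(M)$. Theorem \ref{thm} gives this when $\Omega_T=\Omega$. In general, cutting off $\log\varrho$ gives a function in $C^\infty(M)$ that serves on any prescribed compact subset of $\W\cup\Sigma$. On this one point the statement in \cite{Z} has to be corrected: Section \ref{subsec_example} gives an example satisfying all its hypotheses in which $\varrho|_{\W}$ has no continuous extension to $M$.
\end{remark}

The only earlier proof known to us is the one in \cite{Z}. It determines the boundary jets of $b$ and $h$, extends them outside $M$, and applies the analysis of interacting distorted plane waves from \cite{UZ}. The one-form is found by comparing the three-wave symbol with a Laurent expansion of the four-wave symbol.

Our proof rests on one identity, Proposition \ref{pp_leading}, which holds for any number of waves. It says that the DN map determines an algebraic interaction coefficient multiplied by one attenuation factor for each ray. For three waves, Parseval's identity shows that the coefficient depends only on the hyperplane spanned by the covectors. Moving one ray inside that hyperplane therefore finds $b$ before anything is known about the $\beta_n$. Splitting one ray into several then finds the $\beta_n$. The next term of the same expansion gives \eqref{eq_main2}. No microlocal analysis or boundary determination is used.

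Several ingredients come from earlier work. Multi-fold linearization for wave equations, and the choice of rays without cut points, are from \cite{KLU}. The use of three waves to detect a connection along broken rays is from \cite{CLOP}. Pairing with a backward Gaussian beam follows \cite{FO,HUZ}, and convexity of the boundary is removed for a semilinear equation in \cite{LLPT}. The WKB solution of a wave equation whose source is a product of beams is due to \cite{LLPoT}, after the elliptic case in \cite{FLL}; we prove the version we need. A potential is read from subleading terms for semilinear equations in \cite{FO,LLPoT,CLZ}. Merging directions in the four-wave coefficient is an idea of \cite{UZ}, and the quantity $Y$ in Section \ref{sec_sub} appears in \cite[Section 6]{Z}.

Section \ref{sec_gauge} records the gauge transformation. Section \ref{sec_prelim} describes rays and beams, and derives Theorem \ref{thm1} from Theorem \ref{thm}. Section \ref{sec_lin} computes the interaction of beams. We prove \eqref{eq_main1} in Section \ref{sec_recover} and \eqref{eq_main2} in Section \ref{sec_sub}. The appendix justifies the linearization and contains the example.

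\section{Gauge invariance}\label{sec_gauge}

\begin{lm}\label{lm_gauge}
Let $\varrho>0$ be smooth on an open subset of $M$, and put $\sigma=\partial_t\log\varrho$. Then $\varrho^{-1}P\varrho$ is an operator of the same form as $P$, with coefficients
\[
b^\varrho=b+2\varrho^{-1}d\varrho,\qquad h^\varrho=h+\varrho^{-1}\ip{b}{d\varrho}+\varrho^{-1}\square_g\varrho .
\]
Moreover $\varrho^{-1}\beta_n\partial_t^2(\varrho^nw)=\varrho^{n-1}\beta_n(\partial_t+n\sigma)^2w$ for every smooth $w$.
\end{lm}

\begin{proof}
Use $\square_g(\varrho w)=\varrho\square_gw+2\ip{d\varrho}{dw}+w\square_g\varrho$ and $\varrho^{-n}\partial_t\varrho^n=\partial_t+n\sigma$.
\end{proof}

If $\varrho=1$ on $\partial M$, then $(\partial_\nu+\frac12b(\nu))(\varrho w)=(\partial_\nu+\frac12b^\varrho(\nu))w$ there. Hence a transformation \eqref{eq_main1}--\eqref{eq_main2} on all of $M$ does not change the DN map.

\section{Preliminaries}\label{sec_prelim}

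\subsection{Lorentzian manifolds}
Embed $\Omega$ in a closed $3$-manifold $\Omega_{\mathrm e}$ and extend $g$ to $\Me=\R\times\Omega_{\mathrm e}$, keeping $\partial_t$ timelike and the slices spacelike. Then $\Me$ is globally hyperbolic. From now on causal relations are taken in $\Me$. This does not change $\W$, because a timelike curve from an interior point can be stopped where it first meets $\partial M$.

The cut point of $q$ along a null geodesic from $q$ is the last point of the geodesic not chronologically related to $q$. We use the following standard facts, see \cite[Chapters 3, 4 and 9]{BEE} and \cite[Section 2]{KLU}.
\begin{itemize}
\item The causal relation is closed. A point $x\in J^\pm(q)\setminus I^\pm(q)$, $x\ne q$, is joined to $q$ by a null geodesic with no cut point before $x$.
\item Strictly before the cut point, the geodesic has no point conjugate to $q$ and is the only causal curve between its endpoints.
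\item The parameter of the cut point is a positive lower semicontinuous function of $q$ and the initial vector.
\end{itemize}

\begin{df}
Let $q\in\W$. For a nonzero null covector $\zeta\in T_q^*M$, let $\gamma_\zeta$ be the geodesic with $\gamma_\zeta(0)=q$ and $\dot\gamma_\zeta(0)=\zeta^\sharp$. We write $\zeta\in\cR_q^-$ if $\gamma_\zeta$, followed from $q$ to the past, first meets $\partial M$ at a point $y\in\Sigma$, transversally and strictly before any cut point. The segment between $y$ and $q$ is the \emph{incoming ray} of $\zeta$. Following $\gamma_\zeta$ to the future defines $\cR_q^+$ and the \emph{outgoing ray}. Put $\cR^\pm=\bigcup_{q\in\W}\cR_q^\pm$.
\end{df}

These sets are invariant under multiplication by nonzero real numbers of either sign. If $y=\gamma_\zeta(s_y)$, we write $\int_y^qb$ for the integral of a one-form along the ray, and $\int_y^qV\,ds=\int_{s_y}^0V(\gamma_\zeta(s))\,ds$ for a function $V$.

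\begin{lm}\label{lm_rays}
The sets $\cR^\pm$ are open in the bundle of null covectors, and $s_y$ is smooth on them. All rays lie in $\W\cup\Sigma$. For every $q\in\W$, both $\cR_q^-$ and $\cR_q^+$ are nonempty.
\end{lm}

\begin{proof}
The first claim follows from transversality and lower semicontinuity. For the others it is enough to treat incoming rays. A point of such a ray lies in $J^+(\Sigma)\subset I^+(\Sigma)$, since $\Sigma\subset I^+(\Sigma)$, and in $J^-(q)\subset I^-(\Sigma)$. So it lies in $\W\cup\Sigma$.

The open set $I^-(q)$ meets $\Sigma$, so it contains a point outside $M$ with $t>0$. Move this point along $\partial_t$ to the last point $x$ that is still in $J^-(q)$. Then $x\notin I^-(q)$, so a null geodesic runs from $q$ to $x$ with no earlier cut point. This geodesic reaches $\{t>0\}\setminus M$ strictly before its cut point, and so do all geodesics from $q$ with nearby null directions. As there are no conjugate points, they sweep out an immersed null hypersurface. A null hypersurface is transversal to the timelike hypersurface $\partial M$. By Sard's theorem, in its parametric form, almost every one of these geodesics is transversal to $\partial M$. Any such geodesic gives an element of $\cR_q^-$.
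\end{proof}

\begin{proof}[Proof that Theorem \ref{thm} implies Theorem \ref{thm1}]
After multiplication by $-1$, equation \eqref{eq_damp} is \eqref{eq_problem} with $g=-dt^2+g_0$, $b=b_0\,dt+d\log c$, $h=0$ and nonlinear coefficients $-\beta_n$. The term $b(\nu)$ is known. The condition on $T$ gives $\{T/2\}\times\Omega\subset\W\cup\Sigma$, so $\Omega_T=\Omega$. Now $(b_0^{(2)}-b_0^{(1)})\,dt=2\,d\log\varrho$ and $\partial_t\varrho=0$ force both sides to vanish. Hence $\varrho=1$.
\end{proof}

\subsection{The forward problem}\label{subsec_forward}
Let $M_T=[0,T]\times\Omega$. For smooth $S$ and $f$ vanishing near $t=0$, the problem $Pu=S$, $u|_\Sigma=f$ has a unique smooth solution on $M_T$ that vanishes near $t=0$. It is supported in $J^+(\supp S\cup\supp f)$, and each of its $C^k$ norms is bounded by some $C^l$ norms of $S$ and $f$; see \cite[Section 24.1]{H}. The same holds with time reversed for the transpose
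\[
P^{\mathsf t}=\square_g-\ip{b}{d\,\cdot}+h-\operatorname{div}_gb .
\]

The definition of $\Lambda$ presupposes the usual small-data theory: for real $f\in C_c^\infty(\Sigma)$ of small $C^6$ norm, \eqref{eq_problem} has a unique small solution $p\in C^2(M_T)$, and $\|p\|_{C^2}\le C\|f\|_{C^6}$. This comes from the energy method of \cite{DH}; see also \cite[Section 2]{UZ} and \cite[Section 7]{Z}. We use nothing else about the nonlinear problem.

\subsection{Gaussian beams}
Let $\lambda$ be a large parameter. We write $\Oinf$ for a family of functions that decays faster than every power of $\lambda$ in every $C^k$ norm. An \emph{amplitude} is a family with an asymptotic expansion $a\sim\sum_{l\ge0}\lambda^{-l}\alpha_l$ in $C^\infty$. By Borel's lemma the $\alpha_l$ can be prescribed. For any phase $\phi$,
\begin{equation}\label{eq_conj}
e^{-i\lambda\phi}Pe^{i\lambda\phi}=-\lambda^2\ip{d\phi}{d\phi}+i\lambda\cT+P,\qquad \cT=2\ip{d\phi}{d\,\cdot}+\square_g\phi+\ip{b}{d\phi}.
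\end{equation}

Let $\Gamma$ be a ray of $\zeta$ with boundary point $y$, prolonged slightly beyond $q$, and let $\gamma=\gamma_\zeta$ on a slightly larger interval. The classical construction \cite{R}, \cite[Section 4]{FO} gives a smooth complex function $\phi$ near $\Gamma$, depending only on $g$ and $\gamma$, such that
\[
\phi=0\ \text{ and }\ d\phi=\dot\gamma^\flat\ \text{ on }\gamma,\qquad \im\phi\ge C^{-1}\dist(\cdot,\gamma)^2,
\]
and $\ip{d\phi}{d\phi}$ vanishes to infinite order on $\gamma$. Here $\dist$ refers to any Riemannian metric. We call $e^{i\lambda\phi}a$ a \emph{beam} for $P$ if $a$ is an amplitude near $\Gamma$, $a=1$ on $\partial M$, and $P(e^{i\lambda\phi}a)=\Oinf$.

\begin{lm}\label{lm_beam}
There is a beam for $P$ with $\alpha_0(q)=C_\phi\exp(-\frac12\int_y^qb)$, where $C_\phi\ne0$ is independent of $b$ and $h$. For smooth $V$ there is a beam for $P+V$ with the same function $\alpha_0$, and with $\alpha_1(q)$ increased by $\frac i2\alpha_0(q)\int_y^qV\,ds$.
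\end{lm}

\begin{proof}
A function vanishing to infinite order on $\gamma$, multiplied by $e^{i\lambda\phi}$, is $\Oinf$. So by \eqref{eq_conj} it suffices to solve $\cT\alpha_0=0$ and $i\cT\alpha_{l+1}=-P\alpha_l$ to infinite order on $\gamma$. Take coordinates $(s,z)$ with $\gamma(s)=(s,0)$ and $\partial M=\{s=s_y\}$. The first-order part of $\cT$ equals $2\partial_s$ at $z=0$. Hence the Taylor coefficients in $z$ satisfy, degree by degree, linear ordinary differential equations in $s$. We solve them with the data $\alpha_0=1$, $\alpha_{l+1}=0$ at $s=s_y$, and apply Borel's lemma.

On $\gamma$ the first equation reads $2\dot\alpha_0+(\square_g\phi+b(\dot\gamma))\alpha_0=0$, which gives $\alpha_0(q)$. The operator $\cT$ does not contain $h$. If adding $V$ changes $\alpha_1$ by $\kappa\alpha_0$, then $2i\dot\kappa=-V$ on $\gamma$ and $\kappa(y)=0$.
\end{proof}

\section{The higher-order linearization}\label{sec_lin}

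From now on the hypotheses of Theorem \ref{thm} are in force. We omit the superscript $(k)$ in constructions made for both sets of coefficients.

\subsection{The integral identity}
Let $m\ge3$, $[m]=\{1,\dots,m\}$, and $f_0,\dots,f_m\in C_c^\infty(\Sigma;\mathbb C)$. Let $u_0$ solve $P^{\mathsf t}u_0=0$, $u_0|_\Sigma=f_0$, and vanish near $t=T$. For nonempty $I\subset[m]$ define $u_I$, vanishing near $t=0$, as follows. For singletons, $Pu_{\{j\}}=0$ and $u_{\{j\}}|_\Sigma=f_j$. For $|I|\ge2$,
\begin{equation}\label{eq_uI}
Pu_I=S_I:=\sum_\pi|\pi|!\,\beta_{|\pi|}\,\partial_t^2\prod_{J\in\pi}u_J,\qquad u_I|_\Sigma=0 .
\end{equation}
Here and below $\pi$ runs over the partitions of $I$ into $|\pi|\ge2$ nonempty blocks. Thus $u_I$ is the coefficient of $\prod_{j\in I}\epsilon_j$ in the formal solution of \eqref{eq_problem} with $f=\sum_{j\ge1}\epsilon_jf_j$. Green's formula gives the usual identity, which we verify in Section \ref{subsec_expansion}.

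\begin{lm}\label{lm_identity}
The integral $\int_{M_T}u_0S_{[m]}\,dV_g$ is the same for $k=1$ and $k=2$.
\end{lm}

\subsection{The interaction of Gaussian beams}\label{subsec_inter}
For covectors $\zeta^j\in T_q^*M$ and $I\subset[m]$, put $\zeta_I=\sum_{j\in I}\zeta^j$ and $\tau_I=\zeta_I(\partial_t)$.

\begin{df}
Pairwise nonparallel covectors $\zeta^0\in\cR_q^+$ and $\zeta^1,\dots,\zeta^m\in\cR_q^-$ are \emph{admissible} if $\zeta^0+\dots+\zeta^m=0$, and $\ip{\zeta_I}{\zeta_I}\ne0$ whenever $2\le|I|<m$. For such $I$ put $\theta_I=\tau_I^2/\ip{\zeta_I}{\zeta_I}$. The \emph{interaction coefficient} $A=A_{[m]}$ is defined by the recursion
\begin{equation}\label{eq_A}
w_{\{j\}}=1,\qquad A_I=\sum_\pi|\pi|!\,\beta_{|\pi|}(q)\prod_{J\in\pi}w_J,\qquad w_I=\theta_IA_I .
\end{equation}
\end{df}

Fix admissible covectors. Note that $\tau:=\tau_{[m]}=-\zeta^0(\partial_t)$ is nonzero, since $\zeta^0$ is null and $\partial_t$ is timelike. Let $\Gamma_j$ be the ray of $\zeta^j$, outgoing for $j=0$ and incoming otherwise, prolonged slightly beyond $q$ to a point $x_j\in\W$. Let $y_j$ be its boundary point and $\phi_j$ its phase. A ray is the only causal curve between $q$ and any of its other points. Therefore
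\begin{equation}\label{eq_geom}
\Gamma_i\cap\Gamma_j=\{q\}\quad(1\le i<j\le m),\qquad x_j\notin J^-(y_0)\quad(1\le j\le m).
\end{equation}

Put $\phi_I=\sum_{j\in I}\phi_j$ and $\Phi=\phi_0+\phi_{[m]}$, so that $\Phi(q)=0$ and $d\Phi(q)=0$. Choose a closed coordinate ball $B\subset\W$ centered at $q$ so small that on $B$
\[
t>t(x_0),\qquad \im\Phi\ge C^{-1}|x-q|^2,\qquad \ip{d\phi_I}{d\phi_I}\ne0\quad(2\le|I|<m).
\]

Take any beams along the $\Gamma_j$, for $P^{\mathsf t}$ if $j=0$ and for $P$ otherwise. Multiply them by cutoffs $\chi_j$ that equal $1$ near $\Gamma_j$, and call the results $v_j=e^{i\lambda\phi_j}a_j$. The boundary values $f_j=v_j|_\Sigma=\chi_je^{i\lambda\phi_j}|_\Sigma$ do not depend on $k$. Except near $x_j$, the derivatives of $\chi_j$ are supported where $\im\phi_j>0$. By \eqref{eq_geom} and the closedness of the causal relation, we can therefore take $\supp\chi_j$ so close to $\Gamma_j$ that:
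\begin{enumerate}
\item[(i)] $\supp\chi_i\cap\supp\chi_j\subset B$ for $1\le i<j\le m$;
\item[(ii)] for $j\ge1$, $Pv_j$ is $\Oinf$ plus a term supported outside $K:=J^-(\supp f_0)$;
\item[(iii)] $P^{\mathsf t}v_0$ is $\Oinf$ plus a term supported in $\{t<\min_Bt\}$.
\end{enumerate}

Starting from $a_{\{j\}}=a_j$, define amplitudes $s_I$ for $|I|\ge2$, and $a_I$ for $2\le|I|<m$, by
\begin{equation}\label{eq_aI}
s_I=\lambda^{-2}e^{-i\lambda\phi_I}\sum_\pi|\pi|!\,\beta_{|\pi|}\,\partial_t^2\Big(e^{i\lambda\phi_I}\prod_{J\in\pi}a_J\Big),\qquad
\lambda^{-2}e^{-i\lambda\phi_I}P(e^{i\lambda\phi_I}a_I)\sim s_I .
\end{equation}
By \eqref{eq_conj}, the second relation determines the terms of $a_I$ one after another, by division by $-\ip{d\phi_I}{d\phi_I}$. By (i), these amplitudes can be taken supported in $B$. Finally put $D=a_0s_{[m]}$. At $q$, the leading part of \eqref{eq_aI} is the recursion \eqref{eq_A}, so
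\begin{equation}\label{eq_D}
D(q)=-\tau^2A\prod_{j=0}^ma_j(q)+O(\lambda^{-1}).
\end{equation}

\begin{pp}\label{pp_point}
If $D^{(1)}-D^{(2)}=\lambda^{-l}\psi+O(\lambda^{-l-1})$ uniformly on $B$, with $l\ge0$ and $\psi$ smooth, then $\psi(q)=0$.
\end{pp}

\begin{proof}
Write $u\equiv v$ if $u-v$ is $\Oinf$ plus a family supported outside $K$, both vanishing near $t=0$. All our families grow at most polynomially in each $C^k$, so this relation respects products and derivatives. The causal future of a set disjoint from $K$ is disjoint from $K$. Hence, by Section \ref{subsec_forward}, $Pu\equiv Pv$ implies $u\equiv v$ when $u$ and $v$ agree on $\Sigma$ and vanish near $t=0$.

Thus (ii) gives $u_{\{j\}}\equiv v_j$. Comparing \eqref{eq_uI} with \eqref{eq_aI}, we get by induction on $|I|$
\[
S_I\equiv\lambda^2e^{i\lambda\phi_I}s_I\quad(|I|\ge2),\qquad u_I\equiv e^{i\lambda\phi_I}a_I\quad(|I|<m).
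\]
The backward solution $u_0$ is supported in $K$, and by (iii) it equals $v_0+\Oinf$ on $B$. So
\[
\int_{M_T}u_0S_{[m]}\,dV_g=\lambda^2\int_Be^{i\lambda\Phi}D\,dV_g+\Oinf .
\]
Lemma \ref{lm_identity} now gives $\lambda^2\int_Be^{i\lambda\Phi}(\psi+O(\lambda^{-1}))\,dV_g\to0$. Substitute $x=q+\lambda^{-1/2}X$. By dominated convergence,
\[
\psi(q)\int_{\R^4}e^{\frac i2\Phi''(q)X\cdot X}\,dX=0 .
\]
Since $\im\Phi''(q)$ is positive definite, this Gaussian integral is nonzero.
\end{proof}

For $\zeta\in\cR_q^\pm$ define, along the corresponding ray,
\[
r^\pm(\zeta)=\exp\Big(\frac12\int_y^q(b^{(2)}-b^{(1)})\Big).
\]
These functions are smooth and positive, and do not change when $\zeta$ is rescaled.

\begin{pp}\label{pp_leading}
For admissible covectors, $\;r^+(\zeta^0)\,A^{(2)}=r^-(\zeta^1)\cdots r^-(\zeta^m)\,A^{(1)}$.
\end{pp}

\begin{proof}
For the beams of Lemma \ref{lm_beam}, the ratio $a_j^{(1)}(q)/a_j^{(2)}(q)$ tends to $r^-(\zeta^j)$ if $j\ge1$. It tends to $1/r^+(\zeta^0)$ if $j=0$, because $P^{\mathsf t}$ has the one-form $-b$. Apply \eqref{eq_D} and Proposition \ref{pp_point} with $l=0$.
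\end{proof}

\subsection{The third-order coefficient}
Two nonparallel null covectors are never orthogonal. Hence three pairwise nonparallel null covectors are linearly independent. They span a Lorentzian hyperplane $H\subset T_q^*M$, whose null directions form a circle. Any four distinct null directions in $H$ satisfy a linear relation with nonzero coefficients. If one is in $\cR_q^+$ and three are in $\cR_q^-$, they can therefore be scaled to be admissible.

Let $N$ be a unit spacelike vector annihilated by $H$, and put
\[
\Theta(H)=g(\partial_t,\partial_t)-g(\partial_t,N)^2 .
\]

\begin{lm}\label{lm_three}
For $m=3$ the interaction coefficient depends only on the span $H$ of the covectors:
\[
A=A(H)=6\beta_3+4\beta_2^2\,\Theta(H).
\]
If $q\in\W_0$, then a dense set of triples $(\xi,\xi',\omega)\in\cR_q^-\times\cR_q^-\times\cR_q^+$ span a hyperplane $H$ with $A^{(1)}(H)\ne0$.
\end{lm}

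\begin{proof}
By \eqref{eq_A}, $A=6\beta_3+4\beta_2^2(\theta_{12}+\theta_{13}+\theta_{23})$. As is familiar from relativistic kinematics, the three pair sums are orthogonal. For instance
\[
\ip{\zeta_{12}}{\zeta_{13}}=\sum_{1\le i<j\le3}\ip{\zeta^i}{\zeta^j}=\tfrac12\ip{\zeta^0}{\zeta^0}=0 .
\]
So $\zeta_{12}^\sharp,\zeta_{13}^\sharp,\zeta_{23}^\sharp,N$ is an orthogonal basis of $T_qM$. Parseval's identity for $\partial_t$ in this basis is $\theta_{12}+\theta_{13}+\theta_{23}=\Theta(H)$.

If $q\in\W_0$, then $A^{(1)}$ is an analytic function of $N$ on the connected hyperboloid $g(N,N)=1$, and is not identically zero. Hence it is nonzero on a dense set. A small change of $H$ moves its circle of null directions only slightly, which gives the second claim.
\end{proof}

\begin{remark}
The three-wave coefficient in \cite[Section 4.2]{Z} is stated as a fixed multiple of $2\beta_2^2+\beta_3$. Lemma \ref{lm_three} differs from that formula: the coefficient varies with $H$ when $\beta_2\neq0$. This is why the density of $\W_0$ suffices.
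\end{remark}

\section{The recovery of the one-form and the nonlinear coefficients}\label{sec_recover}

\subsection{The one-form}
We claim that $r^-$ is constant on each $\cR_q^-$. Let $q\in\W_0$, and take $\xi,\xi',\omega$ and $H$ as in Lemma \ref{lm_three}. Since $\cR_q^-$ is open, we can choose $\zeta^1,\zeta^2\in H\cap\cR_q^-$ so that all five covectors are pairwise nonparallel. Both $(\omega,\zeta^1,\zeta^2,\xi)$ and $(\omega,\zeta^1,\zeta^2,\xi')$ can be scaled to be admissible, and both span $H$. By Proposition \ref{pp_leading},
\[
r^-(\xi)=\frac{r^+(\omega)\,A^{(2)}(H)}{r^-(\zeta^1)\,r^-(\zeta^2)\,A^{(1)}(H)}=r^-(\xi').
\]
Such pairs $(\xi,\xi')$ are dense, so the claim holds for $q\in\W_0$. It follows for all $q\in\W$ because $\cR^-$ is open, $r^-$ is continuous and $\W_0$ is dense.

Let $\varrho(q)$ be this constant. It is smooth in $\W$, as one sees by evaluating $r^-$ on local sections of $\cR^-$. Near a point of $\Sigma$, take a smooth null direction field transversal to $\partial M$. The short geodesic segments from $\partial M$ that it determines are incoming rays. Hence $\varrho$ is smooth on $\W\cup\Sigma$, with $\varrho=1$ on $\Sigma$.

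For $\zeta\in\cR_q^-$ and small $s$ we have
\[
2\log\varrho(\gamma_\zeta(s))=\int_y^{\gamma_\zeta(s)}(b^{(2)}-b^{(1)}).
\]
Differentiate at $s=0$. The nonempty open subset $\cR_q^-$ of the null cone spans $T_q^*M$, so
\[
b^{(2)}-b^{(1)}=2\,d\log\varrho\quad\text{in }\W .
\]
Integrating along an outgoing ray now gives $r^+=\varrho(q)$ on $\cR_q^+$ as well.

\subsection{The nonlinear coefficients}
Proposition \ref{pp_leading} has become $A^{(2)}=\varrho^{m-1}A^{(1)}$. Put $\tilde\beta_n=\varrho^{n-1}\beta_n^{(1)}$. By induction in \eqref{eq_A}, this substitution multiplies $A_I^{(1)}$ by $\varrho^{|I|-1}$. Thus, displaying the dependence on the coefficients,
\begin{equation}\label{eq_sameA}
A[\tilde\beta]=A[\beta^{(2)}]\quad\text{for all admissible covectors and all }m\ge3 .
\end{equation}

Fix $q\in\W_0$ and admissible $\eta^0,\dots,\eta^3$ whose span $H$ has $A^{(1)}(H)\ne0$. The common value $A(H)$ in \eqref{eq_sameA} is then nonzero. For $m\ge4$ we split the last covector. Choose pairwise nonparallel null $\zeta^3,\dots,\zeta^m\in H$ close to $\eta^3/(m-2)$. Since $\eta^0,\eta^1,\eta^2$ is a basis of $H$, there are multiples $\zeta^j$ of $\eta^j$, $j=0,1,2$, close to $\eta^j$, with $\zeta^0+\dots+\zeta^m=0$.

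These covectors are admissible. Indeed, let $2\le|I|<m$. If $I\subset\{3,\dots,m\}$, then $\zeta_I$ is a sum of nonparallel null covectors with the same time orientation, so it is timelike. Otherwise $\zeta_I$ is close to one of
\[
\eta^1+\kappa\eta^3,\qquad \eta^2+\kappa\eta^3,\qquad -\eta^0-\kappa\eta^3,\qquad\text{with }\ \frac1{m-2}\le\kappa\le1,
\]
and none of these is null.

Take $m=4$ and let $\zeta^3,\zeta^4\to\eta^3/2$. Then $|\theta_{34}|\to\infty$, while all other $\theta_I$ have finite limits. Collecting the terms of \eqref{eq_A} that contain $w_{34}=2\beta_2\theta_{34}$ gives
\[
A=2\beta_2\theta_{34}\big(6\beta_3+4\beta_2^2(\theta_{12}+\theta_{134}+\theta_{234})\big)+O(1).
\]
The bracket tends to the three-wave coefficient $A(H)$, so $A/\theta_{34}\to2\beta_2A(H)$. By \eqref{eq_sameA}, $\tilde\beta_2(q)=\beta_2^{(2)}(q)$.

For every $m\ge3$, the coefficient $A$ is $m!\,\beta_m$ plus a polynomial in $\beta_2,\dots,\beta_{m-1}$. So \eqref{eq_sameA} gives $\tilde\beta_m(q)=\beta_m^{(2)}(q)$ by induction. Since $\W_0$ is dense, \eqref{eq_main1} is proved.

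\section{Using the subleading term}\label{sec_sub}

We now prove \eqref{eq_main2}. Write $\beta_n=\beta_n^{(2)}=\tilde\beta_n$ and $\sigma=\partial_t\log\varrho$. By Lemma \ref{lm_gauge} and \eqref{eq_main1}, there is a smooth function $V$ on $\W\cup\Sigma$ with
\[
\varrho^{-1}P^{(1)}\varrho=P^{(2)}+V .
\]
We must show that $V=0$ and $\sigma=0$. For $\zeta\in\cR_q^\pm$ put $L^\pm(\zeta)=\int_y^qV\,ds$. Rescaling the parameter shows that $L^\pm(\kappa\zeta)=L^\pm(\zeta)/\kappa$ for real $\kappa\ne0$.

\subsection{The subleading identity}
Take $m=3$ in Section \ref{subsec_inter}. For $k=2$ use the beams of Lemma \ref{lm_beam}. Let $\tilde a_j$ be the amplitudes with the same leading terms which that lemma gives for $P^{(2)}+V$, or for its transpose if $j=0$. For $k=1$ use $\varrho^{-1}\tilde a_0$ and $\varrho\tilde a_j$, $j\ge1$. These are beam amplitudes because $\varrho=1$ on $\Sigma$.

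By Lemma \ref{lm_gauge} the factors $\varrho$ cancel in $D^{(1)}$. That is, $D^{(1)}$ is computed from the $\tilde a_j$ by \eqref{eq_aI}, with $P^{(2)}+V$ in place of $P$ and $\beta_n(\partial_t+n\sigma)^2$ in place of $\beta_n\partial_t^2$. So $D^{(1)}$ and $D^{(2)}$ have the same leading term on all of $B$. Their difference at order $\lambda^{-1}$ has two sources, which act on \eqref{eq_D} as follows.
\begin{itemize}
\item By Lemma \ref{lm_beam}, $a_j(q)$ is multiplied by $1+\frac{i}{2\lambda}L^\pm(\zeta^j)$, with the sign $+$ only for $j=0$.
\item The operator $e^{-i\lambda\phi_I}\big((\partial_t+n\sigma)^2-\partial_t^2\big)e^{i\lambda\phi_I}$ equals $2in\lambda\sigma\,\partial_t\phi_I+O(1)$. So each factor $\beta_n\tau_I^2$ in $\tau^2A$ is replaced by $\beta_n(\tau_I^2-2in\sigma\tau_I/\lambda)$.
\end{itemize}
The term $V$ in the equation for $a_{ij}$ contributes only at order $\lambda^{-2}$. All other terms of order $\lambda^{-1}$ are the same on both sides. We make these replacements in
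\[
\tau^2A=6\,(\beta_3\tau^2)+4\,(\beta_2\tau^2)\sum_{1\le i<j\le3}\frac{\beta_2\tau_{ij}^2}{\ip{\zeta_{ij}}{\zeta_{ij}}}
\]
and apply Proposition \ref{pp_point} with $l=1$. After division by $i\tau^2/2$ the result is
\begin{equation}\label{eq_sub}
A(H)\Big(L^+(\zeta^0)+\sum_{j=1}^3L^-(\zeta^j)\Big)=\sigma\Big(\frac{72\beta_3+32\beta_2^2\,\Theta(H)}{\tau}+32\beta_2^2\,Y\Big),
\end{equation}
where $Y=\sum_{i<j}\tau_{ij}/\ip{\zeta_{ij}}{\zeta_{ij}}$, and $\sigma,\beta_2,\beta_3$ are evaluated at $q$.

\subsection{The potential and the time dependence of the gauge}
Let $q\in\W_0$, and take $\xi,\omega,H$ as in Lemma \ref{lm_three}, so that $A(H)\ne0$. Scale $\omega$ so that $\ip{\xi}{\omega}=-\frac12$, and let $e\in H$ be a unit covector orthogonal to $\xi$ and $\omega$. Then
\[
\xi(\mu)=\xi+\mu e+\mu^2\omega
\]
is null, and lies in $\cR_q^-$ for $\mu$ in an interval around $0$. For distinct $\mu_1,\mu_2,\mu_3$ in this interval put
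\[
c_j=\prod_{i\ne j}(\mu_j-\mu_i),\qquad \zeta^j=\xi(\mu_j)/c_j,\qquad \zeta^0=-\omega .
\]
The sum $\zeta^1+\zeta^2+\zeta^3$ is the second divided difference of $\xi(\mu)$, so it equals $\omega$. Thus these covectors are admissible, and $\tau=\omega(\partial_t)$. From $\zeta_{23}=\omega-\zeta^1$ we get $\ip{\zeta_{23}}{\zeta_{23}}=1/c_1$, and similarly for the other pairs. Therefore
\[
Y=\sum_{j=1}^3\big(c_j\omega-\xi(\mu_j)\big)(\partial_t)
=-3\xi(\partial_t)-e(\partial_t)\sum_j\mu_j-\tau\sum_{i<j}\mu_i\mu_j .
\]
Also $L^-(\zeta^j)=c_jL^-(\xi(\mu_j))$.

Fix nonzero $\mu_2\ne\mu_3$. Since $Y$, $c_2$ and $c_3$ are affine functions of $\mu_1$, equation \eqref{eq_sub} shows that
\[
L^-(\zeta^1)=(\mu_1-\mu_2)(\mu_1-\mu_3)\,L^-(\xi(\mu_1))
\]
is affine in $\mu_1$ too. It tends to zero at $\mu_2$ and at $\mu_3$, so it vanishes identically. Setting $\mu_1=0$ gives $L^-(\xi)=0$. By density, $L^-=0$ on $\cR^-$. Differentiating along a ray gives $V=0$ in $\W$.

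Now the left side of \eqref{eq_sub} vanishes, and the right side is a polynomial in $\mu_1,\mu_2,\mu_3$. Its coefficient of $\mu_1\mu_2$ gives $\sigma\beta_2^2=0$, and what remains gives $\sigma\beta_3=0$. Hence $\sigma=0$ on $\W_0$, and so on $\W\cup\Sigma$.

Finally, each line $\R\times\{x'\}$ with $x'\in\Omega_T$ is timelike, so it meets $I^+(\Sigma)\cap I^-(\Sigma)$ in an interval. Thus $\varrho$ is a smooth function of $x'\in\Omega_T$ alone, equal to $1$ on $\partial\Omega$. This completes the proof of Theorem \ref{thm}. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lm_identity}}\label{subsec_expansion}
By multilinearity we may assume that the $f_j$ are real. Let $p$ solve \eqref{eq_problem} with $f=\sum_{j\ge1}\epsilon_jf_j$. Solve the same problem in formal power series in $\epsilon$, each coefficient being found from a linear problem. Let $\hat p$ be the sum of the terms of degree at most $m$. It has the same initial and boundary values as $p$, and satisfies the equation up to $O(|\epsilon|^{m+1})$.

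The nonlinearity equals $G_p(x,p)\,\partial_t^2p+G_{pp}(x,p)(\partial_tp)^2$, and both $p$ and $\hat p$ are $O(|\epsilon|)$ in $C^2$. So $w=p-\hat p$ satisfies
\[
Pw=\kappa_2\,\partial_t^2w+\kappa_1\,\partial_tw+\kappa_0\,w+O(|\epsilon|^{m+1}),
\]
where $\kappa_2=G_p(x,p)$ is small in $C^1$ and $\kappa_0,\kappa_1$ are bounded. The basic energy estimate gives $\|w\|_{H^1(M_T)}=O(|\epsilon|^{m+1})$.

For any $u\in C^2(M_T)$ with zero initial and boundary values, Green's formula reads
\[
\int_\Sigma f_0\,\partial_\nu u\,dS_g=\int_{M_T}u_0\,Pu\,dV_g .
\]
For $u=w$ the right side is $O(|\epsilon|^{m+1})$, after one integration by parts in the term with $\kappa_2$. The term $\frac12b(\nu)f$ in $\Lambda f$ is linear in $\epsilon$. Hence $\int_\Sigma f_0\,\Lambda f\,dS_g$ has an expansion in $\epsilon$ to order $m$, in which the coefficient of $\epsilon_1\cdots\epsilon_m$ is
\[
\int_\Sigma f_0\,\partial_\nu u_{[m]}\,dS_g=\int_{M_T}u_0S_{[m]}\,dV_g .
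\]
This number is therefore determined by $\Lambda$. \qed

\subsection{The domain of the gauge function}\label{subsec_example}
We give the example announced in Remark \ref{rm_domain}. Let $\Omega=\mathbb T^2\times[-1,1]$ with last coordinate $z$, let $g$ be the flat product metric, and let $T=2$. The boundary is totally geodesic, hence null-convex, and
\[
\W=\{0<|z|<1,\ \ 1-|z|<t<1+|z|\}.
\]
Put $\varrho=e^{z-\operatorname{sgn}z}$ for $z\ne0$. Take $\beta_n^{(k)}=0$ for $n\ne3$, and
\[
b^{(1)}=0,\quad h^{(1)}=0,\quad \beta_3^{(1)}=e^{-1/z^2};\qquad
b^{(2)}=2\,dz,\quad h^{(2)}=1,\quad \beta_3^{(2)}=\varrho^2e^{-1/z^2}.
\]
These coefficients are smooth on $M$, and $\beta_3^{(k)}>0$ in $\W$.

For real data the propagation speed is $(1+3\beta_3^{(k)}p^2)^{-1/2}\le1$. So both solutions vanish for $t\le1-|z|$. On each side of $z=0$, Lemma \ref{lm_gauge} shows that $p^{(1)}$ and $\varrho p^{(2)}$ solve the same equation with the same values on $\Sigma$. By finite speed of propagation they agree in $\W$, and therefore $\Lambda^{(1)}=\Lambda^{(2)}$.

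Any smooth function that equals $1$ on $\partial M$ and satisfies the first relation in \eqref{eq_main1} coincides with $\varrho$ in $\W$. But at $t=1$, $z=0$, the function $\varrho$ has the two limits $e^{-1}$ and $e$ from within $\W$. So it has no continuous extension to $M$.

\end{document}
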